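\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Ranking Timelines under News Utility:\\ Short Proofs and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller whose buyers have news utility can run her mechanism without delay (timeline A), delay the outcome (B), or also separate participation from play (C). Duraj (2018) states two theorems on this choice. In screening, A is weakly better than B, and B is weakly better than C. In auctions, A dominates B, while A and C cannot be ranked.

We prove that A dominates B in both models by an explicit change of contracts, without solving any design problem. Two exact examples replace the numerical comparison of A and C, which completes the auction theorem.

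The screening theorem cannot be proved at full strength, because its second inequality is false. Timeline C beats B in the original paper's own example, and beats A as well once intrinsic values are shifted up by one. We prove a sharp replacement: A is optimal for every distribution of loss aversion and every utility of quantity if and only if the Gini coefficient of intrinsic values is at least one half.
\end{abstract}

\section{Introduction}

An agent with news utility cares about revisions of her beliefs, and bad news weighs more than good news. The profit from a mechanism then depends on when the agent joins it, when she plays, and when she learns the outcome. Duraj \cite{duraj} distinguishes three arrangements. In timeline A the three events coincide. In timeline B the outcome comes later. In timeline C all three are separated. His main conclusions are two rankings.
\begin{itemize}
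\item \emph{Screening} \cite[Theorem 1]{duraj}. A monopolist who screens on loss aversion weakly prefers A to B and B to C.
\item \emph{Auctions} \cite[Theorem 2]{duraj}. An auctioneer prefers A to B, and her ranking of A and C depends on the environment.
\end{itemize}
The original comparisons of A and B go through envelope formulas and virtual valuations and, for auctions, through the optimal mechanism in each timeline. The comparison of A and C in auctions rests on numerical optimization.

Our proofs transfer an arbitrary mechanism from B to A while leaving every incentive unchanged. In screening, one linear change of prices does this. In auctions, it is enough to scale down the allocation and make payments certain. The two auction examples can be checked by hand, and their upper bounds cover asymmetric mechanisms and arbitrary participation.

We do not prove that B is weakly better than C in screening, since this is false. Under C the seller can price additional quantity at its value to the self who picks the contract, and this may exceed its value to the self who joins. The resulting gain can outweigh the cost of delay. Example 1 gives an explicit counterexample, and Theorem \ref{thm:screening} determines when the optimality of A survives.

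The remainder of this section describes the preferences and earlier work. Section \ref{sec:screening} treats screening and Section \ref{sec:auctions} treats auctions. Examples are verified in the text, and the other proofs are in the appendix.

\subsection{Preferences}

We use the model of \cite{duraj}. Each option available to an agent is a lottery over a consumption value $X\ge0$ and a payment $t$. Intrinsic utility is $X-t$. Before meeting the seller the agent expects $X=t=0$, and staying out gives utility zero.

News is evaluated separately for the good ($j=g$) and for money ($j=m$), by comparing new and old beliefs quantile by quantile. Gains have weight $\mu^j>0$ and losses have weight $\lambda^j\mu^j\ge\mu^j$. Write
\[
\Lambda^j=\mu^j(\lambda^j-1),\qquad
\varphi(t)=(1+\mu^m)t+\Lambda^m t^+,\qquad
D(Y)=\E(Y-Y')^+,
\]
where $Y'$ is an independent copy of $Y$. Joining produces the \emph{surprise effect} $\mu^g\E X-\mu^m\E t-\Lambda^m\E t^+$. A delayed outcome produces a \emph{realization effect} with expectation $-\Lambda^gD(X)-\Lambda^mD(t)$. This leads to three criteria:
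\begin{equation}\label{eq:U}
\begin{aligned}
U^A&=(1+\mu^g)\E X-\E\varphi(t),\\
U^B&=(1+\mu^g)\E X-\E\varphi(t)-\Lambda^gD(X)-\Lambda^mD(t),\\
U^C&=\E X-\E t-\Lambda^gD(X)-\Lambda^mD(t).
\end{aligned}
\end{equation}

\paragraph{Decisions.} In timeline $T\in\{A,B\}$ the agent maximizes $U^T$ and joins if the maximum is non-negative. In timeline C the surprise is over by the time she plays, so she maximizes $U^C$. She foresees this choice and joins if it has $U^B\ge0$. As usual, she is truthful when indifferent.

\subsection{Related Literature}

News utility is due to K\H{o}szegi and Rabin \cite{kr}. The timelines, both models and the reduced-form utilities below are due to Duraj \cite{duraj}. We know of no other proof of his two theorems and no earlier correction. We use none of his lemmas. The only results we import are the classical revenue bounds of Mussa and Rosen \cite{mussa} and Myerson \cite{myerson}, stated in Appendix \ref{app:aux}. The weak dominance of A over B needs neither.

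Insuring a loss-averse bidder against payment risk is the idea behind the all-pay results of Eisenhuth \cite{eisenhuth} and of \cite{duraj}; for risk-averse bidders see Maskin and Riley \cite{mr}. Our auction proof combines it with a rescaling of the allocation. Our sufficient condition for A to dominate C uses the familiar view of a tariff as a list of prices for successive units \cite{wilson}. It is close in spirit to the sufficiency of downward incentive constraints in Moore \cite{moore} and Yang \cite{yang}.

Pricing when entry and choice are governed by different preferences is studied by Eliaz and Spiegler \cite{es} and by Esteban, Miyagawa and Shum \cite{ems}. Ahn, Zhang and Zhang \cite{azz} and Zhang and Zhang \cite{zz} extract almost the full surplus from non-expected-utility buyers, in the latter case including an example with news utility. They use randomized mechanisms with many stages, which lie outside the three timelines compared here.

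\section{Screening on loss aversion}\label{sec:screening}

\subsection{Set Up}

A monopolist with unit cost $c>0$ offers a compact menu of deterministic contracts $(q,t)$. Quantity $q$ has consumption value $v(q)\theta$, and the buyer learns $\theta\sim F$ only when she consumes. Her private information is her loss aversion $\lambda$. The assumptions are those of \cite{duraj}.

\paragraph{Assumption (S).} $F$ has bounded support in $\R_+$ and mean $m>0$. The buyer has $\mu^g=\mu^m=1$ and $\lambda^g=\lambda^m=\lambda$. The distribution $G$ of $\lambda$ has a positive $C^1$ density $g$ on $[1,\bar\lambda]$, where $1<\bar\lambda\le2$. Finally, $v(0)=0$, $v'>0>v''$, $v'(0+)=\infty$, and $v^{p-1}v'$ is bounded away from zero for some $p>1$.

\medskip
Let $M=D(\theta)$. Since $M=m-\E\min\{\theta,\theta'\}$, we have $0\le M<m$. The ratio $M/m$ is the Gini coefficient of $F$. We measure quantity by $x=v(q)$, which has the strictly convex cost $k(x)=cv^{-1}(x)$. Let $\Pi^T$ be the supremum of expected profit in timeline $T$.

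In every timeline we may restrict attention to $t\ge0$. To see this, delete all contracts with $t<k(x)$. A type who bought one of the remaining contracts still buys it, and every other type now yields non-negative profit.

\subsection{Incentive Compatibility and Individual Rationality}

For $t\ge0$, the criterion $U^T$ in \eqref{eq:U} is a positive multiple of $\Gamma^T(\lambda)x-t$, where
\[
\Gamma^A=\frac{2m}{1+\lambda},\qquad
\Gamma^B=\frac{2(m+M)}{1+\lambda}-M,\qquad
\Gamma^C=m-(\lambda-1)M.
\]
All three functions are positive and non-increasing, and equal $m$ at $\lambda=1$. In timeline C, choice is governed by $\Gamma^C$ and participation by $\Gamma^B$. With $u=u(\lambda)=(\lambda-1)/(\lambda+1)$,
\begin{equation}\label{eq:gaps}
\Gamma^A-\Gamma^B=Mu,\qquad
\Gamma^C-\Gamma^B=(m-\lambda M)u,\qquad
\Gamma^C-\Gamma^A=(m-(1+\lambda)M)u.
\end{equation}

All of our counterexamples come from one construction. Given a positive, non-increasing $C^1$ allocation $x(\cdot)$, define prices
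\begin{align*}
t^T(\lambda)&=\Gamma^T(\bar\lambda)x(\bar\lambda)+\int_\lambda^{\bar\lambda}\Gamma^T(s)|x'(s)|\,ds\qquad(T=A,B),\\
t^C(\lambda)&=\Gamma^B(\bar\lambda)x(\bar\lambda)+\int_\lambda^{\bar\lambda}\Gamma^C(s)|x'(s)|\,ds.
\end{align*}
For $T=A,B$, let $\Psi^T=\Gamma^T+(\Gamma^T)'G/g$ be the virtual valuation.

\begin{proposition}\label{prop:impl}
1) For $T=A,B$, the menu $(x,t^T)$ is optimal in timeline $T$ if $k'(x(\lambda))=\Psi^T(\lambda)$ for all $\lambda$.

2) In timeline C the menu $(x,t^C)$ is incentive compatible. Every type participates if
\begin{equation}\label{eq:IR}
(\lambda^2-1)(m-\lambda M)\,|x'(\lambda)|\le2(m+M)\,x(\lambda)\quad\text{for all }\lambda,
\end{equation}
and in particular if $(\lambda^2-1)|x'|\le2x$.
\end{proposition}

The three menus have the same production cost, so only their revenues need to be compared. By \eqref{eq:gaps} and Fubini's theorem,
\begin{equation}\label{eq:gain}
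\E[t^C-t^A]\ \ge\ \bigl(m-(1+\bar\lambda)M\bigr)\int_1^{\bar\lambda}G\,u\,|x'|\,d\lambda\ -\ M\,u(\bar\lambda)\,x(\bar\lambda).
\end{equation}

\subsection{Optimal timeline choice}

\paragraph{Example 1 (C beats both A and B).} Let $F$ and $G$ both be uniform on $[1,2]$, with $v(q)=\sqrt q$ and $c=3$. Then $m=3/2$, $M=1/6$, $k'(x)=6x$ and $\Psi^A=6/(1+\lambda)^2$. The allocation $x=(1+\lambda)^{-2}$ is therefore optimal in A, and $\Pi^A=19/216$. It can also be sold in C, because $(\lambda^2-1)|x'|/x=2(\lambda-1)\le2$. Here $Gu|x'|\,d\lambda=u^2\,du$, so \eqref{eq:gain} gives
\[
\Pi^C-\Pi^A\ \ge\ \int_0^{1/3}u^2\,du-\frac16\cdot\frac13\cdot\frac19\ =\ \frac1{162}\ >\ 0.
\]
This contradicts the ranking $\Pi^A\ge\Pi^B\ge\Pi^C$ of \cite[Theorem 1]{duraj}. The following result takes its place.

\begin{theorem}\label{thm:screening}
1) $\Pi^A\ge\Pi^B$ always.

2) For every $F$, if $v(q)=\sqrt q$ and $G$ is uniform on $[1,\bar\lambda]$ with $\bar\lambda M\le m$, then $\Pi^C>\Pi^B$.

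3) Fix $F$ and $c$. Then $\Pi^A\ge\Pi^C$ for all $\bar\lambda$, $G$ and $v$ satisfying Assumption (S) if and only if $M\ge m/2$.
\end{theorem}

Since $M<m$, part 2) shows that no restriction on $F$ alone can restore $\Pi^B\ge\Pi^C$. It covers Example 1 of \cite{duraj}, where $m=1/2$, $M=1/6$ and $\bar\lambda=2$. The threshold in part 3) can be read from \eqref{eq:gaps}: it says that no type values additional quantity more in C than in A.

\paragraph{The gap in the original argument.} The proof in \cite{duraj} bounds profit in C by the maximum of $\int(\Gamma^Bx-k(x))\,dG$. That bound is valid, but it is the profit in B when $\lambda$ is \emph{observable}. It omits the information rents paid in B, so it does not give $\Pi^C\le\Pi^B$. Our menus satisfy the constraints that \cite{duraj} imposes in timeline C, with no type excluded. They would remain feasible if the buyer could leave at the play stage, since $\Gamma^C\ge\Gamma^B$ in all of our counterexamples.

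\section{Auctions}\label{sec:auctions}

\subsection{Set Up}

One unit is offered to $N\ge2$ bidders with identical and commonly known news utility parameters. Bidder $i$ privately knows her value $\theta_i$. An auction maps reports to allocations $q_i\ge0$ with $\sum_iq_i\le1$ and to payments $t_i$. The consumption value is $q_i\theta_i$, and a bidder who stays out has $q_i=t_i=0$. We again keep the assumptions of \cite{duraj}.

\paragraph{Assumption (A).} Values are i.i.d.\ with distribution $F$ and a positive $C^1$ density $f$ on $[\underline\theta,\bar\theta]\subset\R_+$. The function $\gamma(\theta)=\theta-(1-F(\theta))/f(\theta)$ is strictly increasing, and $\Lambda^g\le1$.

\subsection{Incentive Compatibility and Individual Rationality}

Conditional on bidder $i$'s report, let $Q_i=\E q_i$, $\bar t_i=\E t_i$, $R_i=D(q_i)$ and $\omega_i=D(t_i)$. Jensen's inequality and $q_i\ge0$ give, conditionally on the report,\footnote{If a fractional $q_i$ is read as a lottery whose resolution also produces news, then $R_i=Q_i(1-Q_i)$. This too satisfies \eqref{eq:R}, and the two readings agree when $q_i\in\{0,1\}$. All our arguments apply to both.}
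\begin{equation}\label{eq:R}
\tfrac12\E|q_i-Q_i|\le R_i\le Q_i.
\end{equation}
By \eqref{eq:U}, type $\theta_i$ evaluates a report by $U^T=\W_i^T\theta_i-\Upsilon_i^T$, where
\begin{align*}
\W_i^A&=(1+\mu^g)Q_i,&\Upsilon_i^A&=\E\varphi(t_i),\\
\W_i^B&=(1+\mu^g)Q_i-\Lambda^gR_i,&\Upsilon_i^B&=\E\varphi(t_i)+\Lambda^m\omega_i,\\
\W_i^C&=Q_i-\Lambda^gR_i,&\Upsilon_i^C&=\bar t_i+\Lambda^m\omega_i.
\end{align*}

Put $\kappa=1+\lambda^m\mu^m$. Then $\varphi(t)\ge\kappa t$, with equality for $t\ge0$. Timeline A is thus a classical auction problem with interim payments $\Upsilon_i^A/(1+\mu^g)$, and Myerson's bound gives
\begin{equation}\label{eq:revA}
\text{revenue in A}\ \le\ \frac{1+\mu^g}{\kappa}\,\E\sum_iq_i\gamma(\theta_i)\ \le\ \frac{1+\mu^g}{\kappa}\,\E\max_i\gamma(\theta_i)^+.
\end{equation}
Both are equalities for the second-price auction with optimal reserve, once its payments are multiplied by $(1+\mu^g)/\kappa$.

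\subsection{Timeline Optimality}

\begin{theorem}\label{thm:auctions}
1) For every auction in timeline B there is an auction in timeline A in which each type of each bidder pays at least as much in expectation. Moreover, no auction in B attains the optimal revenue of A.

2) There are environments in which C is strictly better than A, and environments in which A is strictly better than C.
\end{theorem}

This contains \cite[Theorem 2]{duraj} in full. The next two examples prove part 2). The first uses parameters from the range studied numerically in \cite{duraj}.

\paragraph{Example 2 (C beats A).} Let $N=2$, let $F$ be uniform on $[1,2]$, and take $\mu^g=\mu^m=1$, $\lambda^g=6/5$, $\lambda^m=3/2$. Then $\kappa=5/2$ and $\gamma(\theta)=2(\theta-1)$. By \eqref{eq:revA}, revenue in A is at most $\frac45\cdot\frac43=\frac{80}{75}$.

In timeline C, give the good to the higher report. A bidder who reports $1+y$ pays, whether or not she wins,
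\[
t(y)=\tfrac45y+\tfrac35y^2+\tfrac2{15}y^3-\tfrac2{25}.
\]
Then $Q=y$, $R=y(1-y)$ and $\omega=0$, so $\W^C=(4y+y^2)/5$ and $\W^B=(9y+y^2)/5$. Truthful reporting is optimal, because $\W^C$ is increasing and $t'=(1+y)(\W^C)'$. A type with $t(y)<0$ clearly participates. For the other types,
\[
U^B=(1+y)\W^B-\tfrac52t(y)=\tfrac15(1-y)+y^2\bigl(\tfrac12-\tfrac2{15}y\bigr)\ge0.
\]
Revenue is $2\int_0^1t(y)\,dy=\frac{83}{75}>\frac{80}{75}$.

\paragraph{Example 3 (A beats C).} Let $N=4$, let $F$ be uniform on $[6,7]$, and take $\mu^g=1$, $\lambda^g=2$. The money parameters are arbitrary. The expected second-highest value is $6.6$, so the rescaled second-price auction earns $13.2/\kappa$ in A.

Now take any auction in C, and regard its equilibrium outcome as a function of the values. Participation alone gives
\[
\kappa\bar t_i\le\Upsilon_i^B\le(2Q_i-R_i)\theta_i\le2Q_i\theta_i-6R_i,
\]
and this also holds for types who stay out. Let $Z=\sum_j(\theta_j-6.5)$ and $Z_i=\sum_{j\ne i}(\theta_j-6.5)$. Then $\theta_i=6.5+Z-Z_i$ and $6.5+Z>0$, so
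\[
\sum_iq_i\theta_i\le6.5+Z-\sum_iq_iZ_i.
\]
The variable $Z_i$ is independent of $\theta_i$, has mean zero, and satisfies $|Z_i|\le3/2$. Hence, by \eqref{eq:R},
\[
-\E[q_iZ_i]=-\E[(q_i-Q_i)Z_i]\le\tfrac32\E|q_i-Q_i|\le3\E R_i.
\]
Combining the three displays gives $\kappa\sum_i\E t_i\le13$. Revenue in C is therefore at most $13/\kappa<13.2/\kappa$.

\section{Conclusions}

Delaying only the outcome never helps the seller in either model, because she can reproduce the same incentives without delay and charge at least as much. Separating participation from play can help in both. In screening, it is guaranteed not to improve on timeline A exactly when the Gini coefficient of intrinsic values is at least one half. Below that threshold we have not characterized the pairs $(G,v)$ for which C is best.

\appendix

\section{Auxiliary Results}\label{app:aux}

We use two classical facts about quasilinear buyers.

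\paragraph{Screening \cite{mussa}.} Let type $\lambda\sim G$ have utility $\Gamma(\lambda)x-t$, with $\Gamma$ continuously differentiable and strictly decreasing. Every incentive compatible and individually rational schedule satisfies $\E t\le\E[(\Gamma+\Gamma'G/g)x]$. Equality holds if type $\bar\lambda$ has utility zero.

\paragraph{Auctions \cite{myerson}.} Let values be as in Assumption (A), and let type $\theta_i$ obtain $Q_i(s)\theta_i-p_i(s)$ from report $s$. Every incentive compatible and individually rational auction satisfies $\sum_i\E p_i\le\E\sum_iq_i\gamma(\theta_i)$. The second-price auction with optimal reserve earns $\E\max_i\gamma(\theta_i)^+$.

\section{Proofs for Section \ref{sec:screening}}

\begin{proof}[Proof of Proposition \ref{prop:impl}]
In each timeline, the derivative of $\Gamma^T(\lambda)x(s)-t^T(s)$ with respect to $s$ is $(\Gamma^T(s)-\Gamma^T(\lambda))|x'(s)|$. So $s=\lambda$ is an optimal report.

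1) Type $\bar\lambda$ has utility zero, and other types can imitate her, so all participate. Profit thus equals $\E[\Psi^Tx-k(x)]$. For any other mechanism the same expression, evaluated at its allocation, is an upper bound on profit. The given $x$ maximizes it pointwise.

2) The function $\Gamma^Bx-t^C$ vanishes at $\bar\lambda$. Its derivative is
\[
-\frac{2(m+M)}{(1+\lambda)^2}\,x+(m-\lambda M)\,u\,|x'|,
\]
which is non-positive under \eqref{eq:IR}. Hence $\Gamma^Bx-t^C\ge0$ throughout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:screening}, part 1)]
Given a menu for B, replace each contract $(x,t)$ by $(x,\tilde t)$, where
\[
\tilde t=\frac{m}{m+M}\,(t+Mx).
\]
For every type, $\Gamma^Ax-\tilde t=\frac m{m+M}(\Gamma^Bx-t)$. The new menu therefore induces in A the same participation and quantities as the old menu did in B. A contract that is bought has $t\le\Gamma^Bx\le mx$, so $\tilde t-t=\frac M{m+M}(mx-t)\ge0$.
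\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:screening}, part 2)]
Here $k(x)=cx^2$ and $\Psi^B=4(m+M)/(1+\lambda)^2-M$. This function is strictly decreasing. It is positive because $(1+\lambda)M\le m+M$ and $1+\lambda<4$. So $x=\Psi^B/(2c)$ is optimal in B. For this allocation, \eqref{eq:IR} rearranges to
\[
(\lambda-1)(m-\lambda M)+\tfrac14(1+\lambda)^2M\le m+M.
\]
The left side equals $(\lambda-1)m+\bigl(1-\frac34(\lambda-1)^2\bigr)M$, so the inequality holds for $\lambda\le2$. Thus the same allocation can be sold in C. For every $\lambda<\bar\lambda$ its price is strictly higher:
\[
t^C(\lambda)-t^B(\lambda)=\int_\lambda^{\bar\lambda}(m-sM)\,u(s)\,|x'(s)|\,ds>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:screening}, part 3)]
\emph{Sufficiency.} Let $M\ge m/2$. By \eqref{eq:gaps}, $\Gamma^A\ge\max\{\Gamma^B,\Gamma^C\}$. Fix a menu in C. Let $S$ be the set of types who participate, which we may assume non-empty, and let $(x_s,t_s)$ be the choice of $s\in S$. As $\Gamma^C$ is strictly decreasing, adding the incentive constraints of two types shows that $x_s$ is non-increasing on $S$. The function
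\[
h(y)=\sup_{s\in S}\bigl\{t_s+\Gamma^C(s)(y-x_s)\bigr\}
\]
is finite and convex. For $\lambda\in S$, incentive compatibility gives $h(x_\lambda)=t_\lambda$, and so $\Gamma^C(\lambda)$ is a subgradient of $h$ at $x_\lambda$. Put $a=\inf_S\Gamma^A$ and $r=\max\{a,h'\}$, where $h'$ is the right derivative. Then $r$ is non-decreasing, and $r\le\Gamma^A(\lambda)$ on $[0,x_\lambda)$.

For $s\ge\lambda$ in $S$, participation gives $t_s\le\Gamma^B(s)x_s\le\Gamma^A(s)x_s$. Therefore
\[
t_\lambda=t_s+\int_{x_s}^{x_\lambda}h'\le(\Gamma^A(s)-a)\,x_\lambda+\int_0^{x_\lambda}r.
\]
Taking the infimum over these $s$ yields $t_\lambda\le\int_0^{x_\lambda}r$.

In timeline A, offer every quantity $x\le\sup_Sx_s$ at the price $\int_0^x\max\{r,k'\}$. The marginal price is non-decreasing, so type $\lambda$ buys all units whose marginal price is at most $\Gamma^A(\lambda)$. No unit is sold at a loss. A type $\lambda\in S$ buys every unit $y<x_\lambda$ with $r(y)>k'(y)$, and hence yields profit at least
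\[
\int_0^{x_\lambda}(r-k')^+\ge t_\lambda-k(x_\lambda).
\]
Types outside $S$ yield non-negative profit. Thus $\Pi^A\ge\Pi^C$.

\medskip
\emph{Necessity.} Let $M<m/2$, and fix $L>0$ with $(m-2M)(L/2-1/L)>M$. Write $\bar u=u(\bar\lambda)$, $\delta=\bar u/(e^L-1)$ and $\eta=m-(1+\bar\lambda)M$. Choose $\bar\lambda$ so close to $1$ that
\[
\eta\,(L/2-1/L)>M\qquad\text{and}\qquad\bar u+(\bar u+\delta)L<1.
\]
Define, as functions of $\lambda\in[1,\bar\lambda]$,
\[
w=\log(1+u/\delta),\qquad G=w/L,\qquad x=1/(u+\delta).
\]
Then $G$ is a distribution function with a smooth positive density. Since $\Gamma^A=m(1-u)$, we have $\Psi^A=m(1-u-(u+\delta)w)$. Both $\Psi^A$ and $x$ are positive and have negative derivatives.

Consequently $k'(x(\lambda))=\Psi^A(\lambda)$ defines a smooth positive function $k'$ with positive derivative on $[x(\bar\lambda),x(1)]$. Extend it smoothly to $\R_+$, keeping its derivative positive and making it proportional to its argument near zero and near infinity. Set $k(0)=0$ and $v(q)=k^{-1}(cq)$. Then $v$ satisfies Assumption (S) with $p=2$, because $vv'=cv/k'(v)$ is bounded away from zero.

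By Proposition \ref{prop:impl}, $x$ is optimal in A. It can also be sold in C, since $(\lambda^2-1)|x'|/x=2u/(u+\delta)\le2$. Finally, $u|x'|\,d\lambda=(1-e^{-w})\,dw$ and $\bar u\,x(\bar\lambda)<1$, so \eqref{eq:gain} gives
\[
\Pi^C-\Pi^A\ge\frac\eta L\int_0^Lw(1-e^{-w})\,dw-M\ge\eta\Bigl(\frac L2-\frac1L\Bigr)-M>0.\qedhere
\]
\end{proof}

\section{Proofs for Section \ref{sec:auctions}}

\begin{proof}[Proof of Theorem \ref{thm:auctions}, part 1)]
Fix an auction in B. By \eqref{eq:R} and $\Lambda^g\le1$, the ratio $\rho_i=\W_i^B/\W_i^A$ lies in $[0,1]$, where $0/0$ is read as $0$. It depends only on bidder $i$'s report. The function $\varphi$ is a convex increasing bijection of $\R$, so we can define a feasible auction by
\[
\tilde q_i=\rho_iq_i,\qquad\tilde t_i=\varphi^{-1}(\Upsilon_i^B).
\]
It has $\widetilde\W_i^A=\W_i^B$ and $\widetilde\Upsilon_i^A=\Upsilon_i^B$. Each report therefore gives each type the same utility in A as it previously did in B. By Jensen's inequality, $\varphi(\tilde t_i)\ge\E\varphi(t_i)\ge\varphi(\bar t_i)$, so $\tilde t_i\ge\bar t_i$. This proves dominance.

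For strictness, suppose that the auction in B attains the optimal revenue of A. Then so does the new auction, and by \eqref{eq:revA} it almost surely gives the whole good to the highest bidder whenever her virtual value is positive. For almost every $\theta_i$ with $\gamma(\theta_i)>0$, the allocation $\tilde q_i$ thus takes each of the values $0$ and $1$ with positive probability. The value $1$ forces $\rho_i=1$, whence $R_i=0$ (as $\lambda^g>1$ in the auction model) and $q_i=\tilde q_i$. By \eqref{eq:R}, $\tilde q_i$ is then almost surely constant given $\theta_i$. This is a contradiction, since $\gamma$ is positive near $\bar\theta$.
\end{proof}

\end{document}
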